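\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tpsi}{\widetilde{\psi}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Constraints on embedded spheres]{A short proof of Baraglia's constraints on embedded spheres in $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

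\begin{abstract}
Baraglia proved a strict adjunction inequality for embedded spheres whose homology class is divisible by a prime, and an extension to configurations of spheres. We give a short proof of both theorems which needs no gluing theorem, relative invariants or eta invariants. We couple $p$ copies of the Seiberg--Witten equations on the given closed $4$-manifold by a bounded term of finite rank, and count the zeros of a rational function over $\Z_p$. Combined with the generalised blow-up formula, the same algebra also gives Baraglia's formula for the Seiberg--Witten invariants of branched covers as a sum of residues.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the main results of \cite{bar1} on embedded spheres. The original argument studies the Seiberg--Witten equations on a covering space of the complement of the spheres. It then returns to the closed manifold by a gluing theorem. We show that one can stay on the closed manifold throughout.

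\subsection{Configurations of embedded spheres}

All $4$-manifolds are smooth and oriented, closed ones are connected, and $p$ is a prime. We write $c(\s)$ for the characteristic class of a spin$^c$-structure $\s$ and $d(X,\s)$ for the expected dimension of its moduli space. The manifold $X$ has {\em simple type} if $SW(X,\s)\neq 0$ implies $d(X,\s)=0$. In that case, when $b_+(X)>1$, the adjunction inequality gives $|\langle c(\s),[S]\rangle|+[S]^2\le 0$ for every embedded sphere $S$ and every $\s$ with $SW(X,\s)\neq 0$. Exceptional spheres attain equality. The following are Theorems 1.1 and 1.2 of \cite{bar1}.

\begin{theorem}[Baraglia]\label{thm:one}
Let $X$ be a closed $4$-manifold of simple type with $b_+(X)>1$ and $H_1(X;\Z_p)=0$, and let $SW(X,\s)\neq 0 \pmod p$. If the class of a smoothly embedded sphere $S\subset X$ is non-torsion and divisible by $p$, then
\[
|\langle c(\s),[S]\rangle|+[S]^2<0.
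\]
\end{theorem}

\begin{theorem}[Baraglia]\label{thm:many}
With $X$ and $\s$ as above, let $S_1,\dots,S_r\subset X$ be disjoint smoothly embedded spheres whose classes form a minimal linearly dependent family in $H^2(X;\Z_p)$. Then
\[
\sum_{i=1}^r\left(|\langle c(\s),[S_i]\rangle|+[S_i]^2\right)\le 4-2r.
\]
\end{theorem}

He, Li and Wang \cite{hlw} have recently announced a proof of the simple type conjecture, which would make that hypothesis redundant. We know their result through \cite[Theorem 2.1]{lq}. We do not use it and have not compared methods.

\subsection{Branched covers}\label{sec:setup}

Let $X$ be closed with $b_1(X)=0$ and $b_+(X)>1$. Let $S_1,\dots,S_r$ be disjoint embedded spheres with $[S_i]^2=-n_i<0$, and suppose that
\begin{equation}\label{equ:alpha}
\sum_i\phi_i[S_i]=p\alpha,\qquad \alpha\in H^2(X;\Z),\quad 0<\phi_i<p.
\end{equation}
These data determine a $p$-fold cyclic cover $\tX\to X$ branched over the spheres. Let $X_0$ be the complement of an open tubular neighbourhood of the spheres. Both theorems will follow from the next inequality, which is a form of the dimension bound \cite[Proposition 4.11]{bar1} that does not assume simple type.

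\begin{theorem}\label{thm:ineq}
Let $\s=\s_0,\s_1,\dots,\s_{p-1}$ be spin$^c$-structures on $X$ such that $\s_j$ is isomorphic to $\s+j\alpha$ over $X_0$. If the set $J=\{j : SW(X,\s_j)\neq 0 \bmod p\}$ is non-empty, then
\[
b_+(\tX)-1\ \ge\ p\,(b_+(X)-1)+\sum_{j\notin J}\left(d(X,\s_j)+2\right).
\]
\end{theorem}

In \cite{bar1} the constraints are derived from a formula for the Seiberg--Witten invariants of $\tX$ mod $p$. We do not need this formula, but we recover it in Theorem \ref{thm:formula}. For that theorem alone we quote a gluing result. The results of \cite{bar1} on projective planes and cusps are not treated here.

\subsection{Method of proof}

Take a spinor $\psi_j$ on $X$ for each $\s_j$ and couple all of them to a single $U(1)$ gauge field. The resulting equations have a $\Z_p$-symmetry. Its fixed loci, modulo gauge, are the ordinary moduli spaces of $\s_0,\dots,\s_{p-1}$. Theorem \ref{thm:ineq} would follow from a count of degrees if the solutions were bounded, but for several spinors they need not be.

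Over $X_0$, however, the $\psi_j$ are the Fourier components of a single spinor on the cover. We use this to add a bounded term of finite rank to the connection. The term makes the solutions bounded, at the cost of $b_+(\tX)-b_+(X)$ further real equations. It vanishes on the fixed loci, so there is nothing to glue.

This one estimate replaces the Floer homotopy types, the equivariant relative Bauer--Furuta invariants and Manolescu's gluing theorem \cite{man} used in \cite{bar1}. All our Dirac operators live on $X$, so the eta invariants, the sharp extensions and the spin$^c$-structures on $\tX$ also drop out. Besides standard elliptic theory and the definition of $SW$, we quote the $G$-signature theorem and the Hodge theorem for cylindrical ends. As in \cite{bar1}, a lemma of Fintushel and Stern is used to discard spheres of non-negative square.

Studying a divisible class through a branched cover goes back to Rokhlin \cite{rok} and Hsiang--Szczarba \cite{hs}. Congruences for Seiberg--Witten invariants under $\Z_p$-actions were found by Fang \cite{fang}, Ruan--Wang \cite{rw} and Nakamura \cite{nak}. The idea of playing such relations against simple type is Baraglia's. Our Proposition \ref{prop:R} is a version of his localisation formula \cite[Theorem 6.12]{bar2}. It uses the same Euler class and the finite-dimensional approximation of \cite{fur,bf}, but we prove it directly. Equations with several spinors appear in \cite{bw,hw}, and their finite-dimensional approximation in the compact case appears in \cite{nt}. Estimates along a long neck of positive scalar curvature are familiar from Bauer's connected sum theorem \cite{bau}. The ingredient which we believe to be new is the finite rank coupling of Section \ref{sec:coupled}.

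\subsection{Structure of paper}

Section \ref{sec:maps} contains the algebraic topology, and Section \ref{sec:branch} computes $b_+(\tX)$. We prove Theorem \ref{thm:ineq} in Section \ref{sec:coupled} and deduce Theorems \ref{thm:one} and \ref{thm:many} in Section \ref{sec:spheres}. Section \ref{sec:formula}, on which nothing else depends, gives the formula for branched covers.

\section{Equivariant monopole maps}\label{sec:maps}

Let $E,E'$ be complex Hilbert spaces and $H$ an oriented real vector space of finite dimension. The circle acts by scalars on $E,E'$ and trivially on $H$.

\begin{definition}\label{def:map}
A {\em monopole map} is a smooth $S^1$-equivariant map $\F=(D+C,h):E\to E'\oplus H$ such that:
\begin{itemize}
\item[(1)] $D$ is complex linear and Fredholm, while $C$ and $h$ take bounded sets to relatively compact sets;
\item[(2)] $\F^{-1}(0)$ is bounded and does not contain $0$.
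\end{itemize}
\end{definition}

Such a map is an oriented Fredholm section over $(E\setminus 0)/S^1$ with compact zero set and index $2\ind D-\dim H-1$. Let $x$ be the Euler class of the standard representation of $S^1$. If the index is $2m\ge 0$, the {\em degree} $\deg\F$ is the value of $x^m$ on the zero set of a small generic perturbation. If the index is odd or negative, we set $\deg\F=0$.

\begin{example}\label{ex:sw}
Let $X$ be closed with $b_1(X)=0$ and $b_+(X)>1$. From now on differential forms are imaginary valued. Normalise the metric on self-dual forms so that Clifford multiplication by $\xi$ has eigenvalues $\pm|\xi|$ on positive spinors. Define the self-dual form $q(\psi)$ by $\langle\xi,q(\psi)\rangle=\langle\xi\cdot\psi,\psi\rangle$. Then, for any spin$^c$-connection,
\begin{equation}\label{equ:q}
|q(\psi)|=|\psi|^2,\qquad |\nabla q(\psi)|\le 2|\psi|\,|\nabla\psi|.
\end{equation}
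If $B$ is a spin$^c$-connection, $F_B$ is half the curvature of its determinant and $s$ is the scalar curvature, then $D_B^*D_B=\nabla_B^*\nabla_B+s/4+F_B^+$.

Let $\pr$ be the projection onto the space $H^+(X)$ of harmonic self-dual forms. For a self-dual form $Q$, let $a(Q)$ be the unique coclosed $1$-form with $d^+a(Q)=Q-\pr Q$. Fix a self-dual form $\eta$ with $\pr\eta\neq 0$, and consider the perturbed Seiberg--Witten equations in Coulomb gauge:
\[
D_{B+a}\psi=0,\qquad d^+a=q(\psi)-\eta,\qquad d^*a=0.
\]
Solving for $a$ turns them into the monopole map
\begin{equation}\label{equ:sw}
\psi\mapsto\big(D_B\psi+a(q(\psi)-\eta)\cdot\psi,\ \pr(q(\psi)-\eta)\big),
\end{equation}
where $E$ and $E'$ consist of spinors of class $L^2_3$ and $L^2_2$. Its degree is $SW(X,\s)$ by definition, and $d(X,\s)=2\ind D_B-b_+(X)-1$.
\end{example}

Let $G=\Z_p$ with generator $\tau$, and put $\omega=e^{2\pi i/p}$. Suppose that $G$ acts linearly and isometrically on $E,E',H$, commuting with $S^1$, and that $D,C,h$ are equivariant. Let $E_j,E'_j$ be the $\omega^j$-eigenspaces of $\tau$, and write $H=H_0\oplus H_1$ with $H_0=H^G$. Orient $H_0$ and $H_1$ compatibly with $H$. Taking fixed points of $(\omega^{-j},\tau)\in S^1\times G$ gives monopole maps
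\[
\F_j:E_j\to E'_j\oplus H_0.
\]
Let $d_j$ be the index of $D:E_j\to E'_j$ and put $\beta=(\dim H_0-1)/2$. Note that if $\deg\F_j\neq 0$, then $\beta$ is an integer and $\beta<d_j$.

\begin{proposition}\label{prop:R}
There are a unit $e\in\Z_p^*$, depending only on $H_1$, and a rational function $R\in\Z_p(x)$ with the following properties.
\begin{itemize}
\item[(1)] The finite poles of $R$ lie in $\Z_p$, and $R$ has degree at most $(\dim H-1)/2$ at infinity.
\item[(2)] At $x=-j$ we have $R=e\deg(\F_j)(x+j)^\beta+O\big((x+j)^{d_j}\big)$, where the first term is omitted if $\deg\F_j=0$.
\item[(3)] If $2\ind D-\dim H-1$ is even and non-negative, the coefficient of $x^{(\dim H-1)/2}$ in the expansion of $R$ at infinity is $\deg\F$ mod $p$.
\end{itemize}
\end{proposition}

\begin{proof}
We first pass to finite dimensions. Take a closed ball about $0$ with $\F^{-1}(0)$ in its interior. As $\F$ is proper on the ball, $|\F|\ge\epsilon>0$ on its boundary. Choose finite-dimensional complex subspaces $V'_j\subset E'_j$ with $V'_j+DE_j=E'_j$. Take them so large that the orthogonal projection $\Pi$ onto $V'=\bigoplus V'_j$ satisfies $|C-\Pi C|<\epsilon$ on the ball. Put $V_j=E_j\cap D^{-1}V'_j$ and $V=\bigoplus V_j$.

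The linear homotopy from $\F$ to $(D+\Pi C,h)$ has no zero at the centre or on the boundary. The zeros of the latter map lie in $V$, and $D$ induces an isomorphism $E/V\to E'/V'$. So its restriction $f$ to the ball of $V$, with values in $V'\oplus H$, has degree $\deg\F$. Likewise the fixed point map $f_j$ has degree $\deg\F_j$. Let $l_j,l'_j,l,l'$ be the complex dimensions of $V_j,V'_j,V,V'$, so that $l_j-l'_j=d_j$.

Use cohomology with $\Z_p$-coefficients and let $\Gamma=S^1\times G$. In polar coordinates $f$ is a map $S(V)\times[0,1]\to V'\oplus H$ with no zero on either end. Pulling back the equivariant Thom class and desuspending, we get a class $\theta(f)$ of degree $2l'+\dim H-1$ in
\[
H^*_\Gamma(S(V))=H^*_G(\mathbb{P}(V))=H_G^*(pt)[x]\Big/\prod_j(x+jv)^{l_j}.
\]
Here $v$ is the Euler class of the character $\tau\mapsto\omega$, and we have used the projective bundle theorem. If we forget $G$, then $\theta(f)$ is Poincar\'e dual to the image in $\mathbb{P}(V)$ of the perturbed zero set. It therefore equals $\deg(\F)\,x^{l'+(\dim H-1)/2}$.

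Now restrict to $S(V_j)$, where $f$ takes values in $V'_j\oplus H_0$. On this subspace the Thom class of $V'\oplus H$ is the Thom class of the subspace times the Euler class of its complement. Moreover $\Gamma$ acts on $V_j$ and $V'_j\oplus H_0$ through a character $\Gamma\to S^1$ which pulls $x$ back to $x+jv$. Applying the last assertion of the previous paragraph to $f_j$, we find
\begin{equation}\label{equ:theta}
\theta(f)\equiv\deg(\F_j)\,(x+jv)^{l'_j+\beta}\;e_G(H_1)\prod_{i\neq j}(x+iv)^{l'_i}\pmod{(x+jv)^{l_j}}.
\end{equation}

There is a ring homomorphism $H^*_G(pt)\to\Z_p$ with $v\mapsto 1$. It sends the generator of degree one to $0$ if $p$ is odd and to $1$ if $p=2$. Since $H_1$ is a sum of non-trivial irreducible representations, the Euler class $e_G(H_1)$ is sent to a unit $e$. Represent $\theta(f)$ by a homogeneous polynomial of degree less than $l$ in $x$, and let $P\in\Z_p[x]$ be its image. Then $\deg P\le l'+(\dim H-1)/2$, so
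\[
R=P\Big/\prod_i(x+i)^{l'_i}
\]
satisfies (1). Property (2) is \eqref{equ:theta}. In case (3) we have $l'+(\dim H-1)/2<l$, and the corresponding coefficient of $P$ is read off by forgetting $G$.
\end{proof}

\begin{corollary}\label{cor:count}
If $J=\{j:\deg\F_j\neq 0\bmod p\}$ is non-empty, then
\[
\frac{\dim H-1}{2}\ \ge\ |J|\,\beta+\sum_{j\notin J}d_j.
\]
\end{corollary}

\begin{proof}
The order of $R$ at $-j$ is exactly $\beta$ for $j\in J$ and at least $d_j$ for $j\notin J$. In particular $R\neq 0$. It has no other finite poles, so the sum of these orders is at most its degree at infinity.
\end{proof}

\section{Branched covers}\label{sec:branch}

We work in the setting of Section \ref{sec:setup}. Write $X=X_0\cup_Y N$, where $N$ is a union of disc bundles over the spheres. Let $A$ be the line bundle with $c_1(A)=\alpha$. By \eqref{equ:alpha}, $A^p$ has a section which vanishes to order $\phi_i$ along $S_i$ and nowhere else. Over $X_0$ its $p$-th roots form a $G$-cover $\pi:\tX_0\to X_0$, with non-trivial monodromy around each meridian.

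The bundle $\pi^*A$ is tautologically trivial, and this makes $A|_{X_0}$ flat. For a suitable generator $\tau$, sections of $A^j$ over $X_0$ are the functions on $\tX_0$ on which $\tau$ acts by $\omega^j$. The branched cover $\tX$ is obtained from $\tX_0$ by attaching disc bundles of Euler numbers $-n_i/p$. All the disc bundles are negative definite, so
\[
b_+(X_0)=b_+(X),\qquad b_+(\tX_0)=b_+(\tX).
\]
The next lemma is essentially due to Rokhlin \cite{rok}.

\begin{lemma}\label{lem:betti}
Suppose that $H_1(X;\Z_p)=0$ and that the $[S_i]$ span a subspace of $H^2(X;\Z_p)$ of dimension $r-1$. Then $b_1(\tX)=0$ and
\[
b_+(\tX)+1=p\,(b_+(X)+1)-r(p-1)+\frac{p^2-1}{6p}\sum_i n_i.
\]
\end{lemma}

\begin{proof}
For $\Bbbk=\mathbb{Q}$ or $\Z_p$, the pair $(X,X_0)$ gives an exact sequence
\[
H_2(X;\Bbbk)\to\Bbbk^r\to H_1(X_0;\Bbbk)\to 0,
\]
whose first map is intersection with the spheres. Hence $H_1(X_0;\Z)$ is finite and $H_1(X_0;\Z_p)=\Z_p$.

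Let $b=b_1(\tX_0)$ and $k\ge 1$. Dividing $H_1(\tX_0;\Z)$ by its torsion and by $p^k$ gives a surjection $\pi_1(\tX_0)\to(\Z/p^k)^b$ whose kernel $K$ is a characteristic subgroup. Then $\pi_1(X_0)/K$ is a group of order $p^{kb+1}$ whose mod $p$ abelianisation is cyclic. By Burnside's basis theorem it is cyclic, so it is a quotient of the finite group $H_1(X_0;\Z)$. As $k$ is arbitrary, $b=0$. Thus $b_1(\tX)=0$.

The Riemann--Hurwitz formula and the $G$-signature theorem \cite{as,hir} give
\[
\chi(\tX)=p\chi(X)-2r(p-1),\qquad \sigma(\tX)=p\sigma(X)+\frac{p^2-1}{3p}\sum_i n_i.
\]
Now use $b_++1=(\chi+\sigma)/2$ for $X$ and $\tX$.
\end{proof}

\section{Coupled Seiberg--Witten equations}\label{sec:coupled}

In this section we prove Theorem \ref{thm:ineq}. We construct a $G$-equivariant monopole map with $\dim H=b_+(\tX)$ whose fixed point maps are the maps \eqref{equ:sw} for $\s_0,\dots,\s_{p-1}$.

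Give $X$ a metric which is a product near $Y$ and has scalar curvature $s\ge 4$ on $N$. To obtain it on $N$, take a submersion metric over the round sphere whose fibre is a rotationally symmetric disc of non-negative curvature, cylindrical near its boundary. By O'Neill's formula the scalar curvature is positive once the fibre is small, and we then rescale. Give $\tX_0$ the pulled back metric.

\subsection{Self-dual forms}

For a compact $4$-manifold $Z$ with a product collar, let $Z(T)$ be the result of attaching a cylinder of length $T\le\infty$ to $\partial Z$. Let $H^+(Z)$ be the space of closed self-dual $L^2$ forms on $Z(\infty)$. By \cite[Proposition 4.9]{aps}, the $L^2$ harmonic $2$-forms on $Z(\infty)$ are isomorphic to the image of $H^2(Z,\partial Z)\to H^2(Z)$. Therefore $\dim H^+(Z)=b_+(Z)$.

\begin{lemma}\label{lem:dense}
A self-dual $L^2$ form on $Z(\infty)$ which is orthogonal to $H^+(Z)$ is an $L^2$ limit of forms $d^+\gamma$, with $\gamma$ smooth and compactly supported.
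\end{lemma}

\begin{proof}
A self-dual $L^2$ form orthogonal to all such $d^+\gamma$ is coclosed, hence closed, and so lies in $H^+(Z)$.
\end{proof}

We extend forms on $\tX_0$ by zero to $\tX_0(\infty)$. Let $U$ be the space of smooth self-dual forms on $\tX_0$ which have $G$-average zero and are orthogonal to $H^+(\tX_0)$.

\begin{lemma}\label{lem:test}
For every $\Lambda>0$ there is a finite $G$-invariant set $W\subset U\setminus 0$ such that
\[
\Lambda\|\xi\|_{L^1}\le\frac16\|\nabla\xi\|_{L^1}+\sum_{w\in W}|\langle w,\xi\rangle|\qquad\text{for all }\xi\in U.
\]
Here the norms and the $L^2$ pairing are taken over $\tX_0$.
\end{lemma}

\begin{proof}
We need only consider those $\xi$ with $\|\xi\|_{L^1}=1$ and $\|\nabla\xi\|_{L^1}\le 6\Lambda$. By the Rellich--Kondrachov theorem, their closure $K$ in $L^1$ is compact. Each $\xi\in K$ is non-zero, and it pairs to zero with the $G$-invariant forms and with the restrictions of elements of $H^+(\tX_0)$. These forms, together with $U$, span all smooth self-dual forms on $\tX_0$. Hence $|\langle w,\xi\rangle|>\Lambda$ for some $w\in U$. This condition is open in $\xi$, so finitely many $w$ suffice for all of $K$. Let $W$ be the union of their orbits.
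\end{proof}

\subsection{The equations}

Choose a connection $B$ for $\s$ which near $Y$ is pulled back from $Y$ and has $F_B=0$. This is possible because $H^2(Y;\mathbb{R})=0$. Choose connections $B_j$ for $\s_j$ which agree with $B\otimes A^j$ on a neighbourhood of $X_0$. They extend in the obvious way to the stretched manifolds $X(T)=X_0(T)\cup N(T)$. These manifolds have uniformly bounded geometry, so there is a $\delta>0$, independent of $T$, such that the Sobolev inequality
\begin{equation}\label{equ:sob}
9\delta\|u\|_{L^4}^2\le\|du\|_{L^2}^2+\|u\|_{L^2}^2
\end{equation}
holds for all functions $u$ on $X(T)$. We now make the following choices, in order.

\begin{itemize}
\item[(1)] Put $\Lambda=\max_{X_0}\left(1+|s|/4+|F_B^+|\right)$ and take $W$ as in Lemma \ref{lem:test}.
\item[(2)] By Lemma \ref{lem:dense}, choose smooth compactly supported $1$-forms $\gamma_w$ on $\tX_0(\infty)$ with $\sum_{w\in W}\|d^+\gamma_w-w\|_{L^2}\le\delta$. As $G$ acts freely on $W$, we can arrange that $\gamma_{gw}=g\gamma_w$ for $g\in G$.
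\item[(3)] Since $b_+(N)=0$, Lemma \ref{lem:dense} also lets us change each $B_j$ by a compactly supported $1$-form on $N(\infty)$ so that $\sum_j\|F_{B_j}^+\|_{L^2(N(\infty))}\le\delta$.
\item[(4)] Fix $T$ so large that all these $1$-forms are supported in the interiors of $\tX_0(T)$ and $N(T)$. From now on $X$ means $X(T)$. Choose $\eta\in H^+(X)$ with $\|\eta\|_{L^2}=\delta$.
\end{itemize}

Let $H_0=H^+(X)$, with trivial $G$-action. Let $H_1\subset H^+(\tX_0)$ be the orthogonal complement of the invariant subspace $\pi^*H^+(X_0)$. Then $H=H_0\oplus H_1$ has dimension $b_+(\tX)$. Let $E_j,E'_j$ be the spaces of positive $L^2_3$ and negative $L^2_2$ spinors for $\s_j$, with $\tau$ acting by $\omega^j$. Let $D=\bigoplus D_{B_j}:E\to E'$ be the direct sum of the Dirac operators.

To $\psi=(\psi_0,\dots,\psi_{p-1})$ associate the spinor
\[
\tpsi=p^{-1/2}\sum_j\pi^*\psi_j
\]
for $\pi^*\s$ on $\tX_0(T)$. Over $X_0(T)$, this identifies the sum of the spinor bundles of the $\s_j$ with the direct image of the spinor bundle of $\pi^*\s$. The identification preserves metrics, connections, Clifford multiplication and the action of $G$. Thus a $1$-form $b$ supported in the interior of $\tX_0(T)$ can be added to the connection $\bigoplus B_j$ on $X$, by letting it multiply $\tpsi$.

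Put $Q=\sum_j q(\psi_j)$. By orthogonality of characters, the $G$-average of $q(\tpsi)$ is $p^{-1}\pi^*Q$. Define
\[
\xi=\big(q(\tpsi)-p^{-1}\pi^*Q\big)\big|_{\tX_0},\qquad t_w=\langle w,\xi\rangle=\langle w,q(\tpsi)\rangle,\qquad b=\sum_{w\in W}\tanh(t_w)\,\gamma_w.
\]
Our map is
\begin{equation}\label{equ:F}
\F(\psi)=\big(D\psi+(a(Q)+b)\cdot\psi,\ \pr_{H_0}Q-\eta,\ \pr_{H_1}\xi\big)\in E'\oplus H_0\oplus H_1.
\end{equation}
It is smooth and $S^1\times G$-equivariant, and $\F(0)\neq 0$. The term $(a(Q)+b)\cdot\psi$ is bounded in $L^2_3$ on bounded sets, so Definition \ref{def:map}(1) holds.

\subsection{The a priori bound}

\begin{proposition}\label{prop:bound}
The set $\F^{-1}(0)$ is bounded.
\end{proposition}

\begin{proof}
Let $\F(\psi)=0$. Then $\psi$ is smooth by elliptic regularity. The last two components of \eqref{equ:F} give $d^+a(Q)=Q-\eta$ and $\xi\in U$. Let $\nabla$ be the unitary connection $\bigoplus B_j+a(Q)+b$, and put
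\[
\E=\|\nabla\psi\|_{L^2}^2+\|\psi\|_{L^2}^2.
\]
The Weitzenb\"ock formula, applied to $\tpsi$ over $X_0(T)$ and to the $\psi_j$ elsewhere, integrates to
\[
0=\|\nabla\psi\|_{L^2}^2+\int_X\frac s4|\psi|^2+\sum_j\langle F_{B_j}^+,q(\psi_j)\rangle+\langle Q-\eta,Q\rangle+\langle d^+b,q(\tpsi)\rangle.
\]
Outside $X_0$ we have $s/4\ge 1$. The forms $q(\psi_j)$, $Q$ and $q(\tpsi)$ have $L^2$ norm at most $\|\psi\|_{L^4}^2$. So by choices (2), (3) and (4), each of the following contributes at most $\delta\|\psi\|_{L^4}^2$: the difference $d^+b-\sum_w\tanh(t_w)w$, the curvatures $F^+_{B_j}$ outside $X_0$, and $\eta$. By \eqref{equ:sob} and Kato's inequality, $3\delta\|\psi\|_{L^4}^2\le\E/3$. Therefore
\begin{equation}\label{equ:up}
\E+\|Q\|_{L^2}^2+\sum_w t_w\tanh t_w\ \le\ \Lambda\int_{X_0}|\psi|^2+\frac{\E}{3}.
\end{equation}

By \eqref{equ:q} we have $\int_{X_0}|\psi|^2=\|q(\tpsi)\|_{L^1(\tX_0)}$ and $\|\nabla\xi\|_{L^1}\le 2\|\nabla q(\tpsi)\|_{L^1}\le 2\E$. Lemma \ref{lem:test} now gives
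\begin{equation}\label{equ:down}
\begin{aligned}
\Lambda\int_{X_0}|\psi|^2&\le\Lambda\|Q\|_{L^1(X_0)}+\Lambda\|\xi\|_{L^1}\\
&\le\|Q\|_{L^2}^2+\Lambda^2\vol(X_0)+\frac{\E}{3}+\sum_w|t_w|.
\end{aligned}
\end{equation}
Since $|t|-t\tanh t\le 1$ for all real $t$, adding \eqref{equ:up} and \eqref{equ:down} yields
\[
\E\le 3\Lambda^2\vol(X_0)+3|W|.
\]
In particular $\psi$ is bounded in $L^4$.

The rest is routine. As $|\tanh|\le 1$, the form $b$ is bounded in every $C^k$ norm, independently of $\psi$. The pointwise Weitzenb\"ock formula therefore gives
\[
\tfrac12 d^*d|\psi|^2\le M|\psi|^2-|Q|^2\le M|\psi|^2
\]
for a constant $M$ independent of $\psi$. The mean value inequality for subsolutions \cite[Theorem 8.17]{gt} then bounds $\sup|\psi|$. Hence $a(Q)$ is bounded in $L^k_1$ for every finite $k$. Bootstrapping in $D\psi=-(a(Q)+b)\cdot\psi$ bounds $\psi$ in $L^2_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
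By Proposition \ref{prop:bound}, $\F$ is a monopole map. If $\psi\in E_j$, then $q(\tpsi)$ is $G$-invariant, so $\xi=0$ and $b=0$. Also $a(\eta)=0$. Thus $\F_j$ is the map \eqref{equ:sw} for $\s_j$, and $\deg\F_j=SW(X,\s_j)$. Apply Corollary \ref{cor:count} with
\[
\dim H=b_+(\tX),\qquad 2\beta=b_+(X)-1,\qquad 2d_j=(b_+(X)-1)+d(X,\s_j)+2.\qedhere
\]
\end{proof}

\section{Embedded spheres}\label{sec:spheres}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:many}]
We treat the two theorems together, taking $r=1$ for the first. Since $H_1(X;\Z_p)=0$, we have $b_1(X)=0$, and torsion classes in $H^2(X;\Z)$ vanish mod $p$. If some $[S_i]$ in Theorem \ref{thm:many} is torsion, then $r=1$ by minimality and the assertion reads $0\le 2$. So assume that no $[S_i]$ is torsion. When $b_+>1$, a non-torsion embedded sphere of non-negative square forces all Seiberg--Witten invariants to vanish \cite[Lemma 5.1]{fs}. Hence $n_i=-[S_i]^2>0$.

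Orient the spheres so that $c_i=\langle c(\s),[S_i]\rangle\ge 0$. By minimal dependence there is a relation \eqref{equ:alpha}. For $0\le j<p$ put
\[
\s_j=\s+L_j,\qquad L_j=j\alpha-\sum_i\lfloor j\phi_i/p\rfloor\,[S_i].
\]
These are the usual line bundles attached to a cyclic cover \cite[\S 3]{ev}. Rationally $L_j=\sum_i t_{ij}[S_i]$, where $t_{ij}$ is the fractional part of $j\phi_i/p$. Simple type gives $d(X,\s)=0$, so
\begin{equation}\label{equ:dj}
d(X,\s_j)=\langle c(\s),L_j\rangle+L_j^2=\sum_i\left(t_{ij}c_i-t_{ij}^2n_i\right).
\end{equation}
For fixed $i$, the numbers $t_{ij}$ run through $0,1/p,\dots,(p-1)/p$. Hence
\[
\sum_j d(X,\s_j)=\frac{p-1}{2}\sum_i c_i-\frac{(p-1)(2p-1)}{6p}\sum_i n_i.
\]
The set $J$ of Theorem \ref{thm:ineq} contains $0$, and $d(X,\s_j)=0$ for $j\in J$ by simple type. That theorem therefore reads
\[
b_+(\tX)-1\ge p\,(b_+(X)-1)+\sum_j d(X,\s_j)+2(p-|J|).
\]
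Substituting the value of the sum, and the value of $b_+(\tX)$ from Lemma \ref{lem:betti}, we get
\begin{equation}\label{equ:final}
\frac{p-1}{2}\sum_i(c_i-n_i+2)\le 2\,(|J|-1).
\end{equation}
Since $|J|\le p$, this gives $\sum_i(c_i-n_i)\le 4-2r$, which is Theorem \ref{thm:many}.

For Theorem \ref{thm:one}, let $r=1$ and suppose that $c_1\ge n_1$. For $j\neq 0$ we have $0<t_{1j}<1$, so $d(X,\s_j)>0$ by \eqref{equ:dj}. Thus $J=\{0\}$. Now \eqref{equ:final} gives $c_1-n_1+2\le 0$, a contradiction.
\end{proof}

\section{Seiberg--Witten invariants of branched covers}\label{sec:formula}

We finish by deriving \cite[Theorem 4.9]{bar1} from Proposition \ref{prop:R}. We return to the setting of Section \ref{sec:setup}. Following \cite{bar1}, call a spin$^c$-structure on $X$ or $\tX$ {\em sharp} if its class $c$ satisfies $|\langle c,[S]\rangle|+[S]^2\le 0$ for each branch sphere $S$. Any spin$^c$-structure can be made sharp by adding multiples of the classes of these spheres.

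\begin{theorem}[Baraglia]\label{thm:formula}
Suppose that $b_1(\tX)=0$. Let $\s_j$ be a sharp extension of $(\s+j\alpha)|_{X_0}$ to $X$, and put $d_j=(c(\s_j)^2-\sigma(X))/8$. Let $\widetilde{\s}$ be a sharp extension of $\pi^*(\s|_{X_0})$ to $\tX$ with $d(\tX,\widetilde{\s})=2m\ge 0$. Then for any non-negative integers $m_0,\dots,m_{p-1}$ with sum $m$,
\[
SW(\tX,\widetilde{\s})=e\sum_j SW(X,\s_j)\Res_{x=-j}\left((x+j)^{(b_+(X)-1)/2}\prod_i(x+i)^{m_i-d_i}\right)
\]
in $\Z_p$. Here $e$ is the unit given by the Euler class of $H^+(\tX_0)/H^+(X_0)$. The right side is read as zero if $b_+(X)$ is even.
\end{theorem}

Binomial expansion shows that these residues are the coefficients $\mu_j$ of \cite{bar1}.

We quote two results of Fr\o yshov. Let $Z$ be a compact connected spin$^c$ $4$-manifold with $b_1(Z)=0$ and $b_+(Z)>1$, whose boundary components are rational homology spheres of positive scalar curvature. The invariant $SW(Z)$ is defined as in the closed case, from the moduli space on $Z(\infty)$ with a compactly supported perturbation.

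\begin{itemize}
\item[(a)] In Sobolev spaces with a small exponential weight, the Dirac operator is Fredholm and the Coulomb condition fixes the gauge up to $S^1$. The operator $d^+$ maps coclosed $1$-forms isomorphically onto the self-dual forms orthogonal to $H^+(Z)$. The moduli space is compact \cite{fr1}.
\item[(b)] Let $Z'$ be compact and connected with $b_1(Z')=b_+(Z')=0$, bounded by a rational homology sphere of positive scalar curvature. Then every spin$^c$ Dirac operator on $Z'(\infty)$ has index at most $0$. If $Z=Z'\cup_{\partial Z'}Z''$ and the expected dimension for $Z$ is non-negative, then $SW(Z)=SW(Z'')$ \cite[Theorem 1 and \S 2]{fr2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The disc bundle of Euler number $-n$ embeds in $\#^n\overline{\mathbb{CP}}{}^2$ as a neighbourhood of a sphere in the class $(1,\dots,1)$. A sharp spin$^c$-structure on it extends with class $(\pm1,\dots,\pm1)$, and the extension has Dirac index zero. The indices on the disc bundle and on its complement add up to zero and are non-positive by (b), so both vanish. Thus removing the disc bundles from $(X,\s_j)$ and $(\tX,\widetilde{\s})$ does not change the Dirac indices or the expected dimensions. By (b), it does not change the invariants either.

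By (a), formula \eqref{equ:sw} defines a monopole map $\F$ on $\tX_0(\infty)$. Its non-linear part is compact because a product of two decaying sections decays at twice the rate. Pull back the metric, the connection and a compactly supported $\eta$ from $X_0(\infty)$. Then $\F$ is $G$-equivariant, and $\F_j$ is the corresponding map for $(X_0,\s_j)$. Hence $\deg\F=SW(\tX,\widetilde{\s})$ and $\deg\F_j=SW(X,\s_j)$.

Let $R$ be given by Proposition \ref{prop:R}. Since $m=\sum_j d_j-(b_+(\tX)+1)/2$, parts (1) and (3) show that
\[
R(x)\prod_i(x+i)^{m_i-d_i}=SW(\tX,\widetilde{\s})\,x^{-1}+O(x^{-2})
\]
at infinity. So $SW(\tX,\widetilde{\s})$ is the sum of the finite residues of this function, and part (2) evaluates them.
\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}
\bibitem{aps}M. F. Atiyah, V. K. Patodi, I. M. Singer, Spectral asymmetry and Riemannian geometry. I. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 77} (1975), 43-69.
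\bibitem{as}M. F. Atiyah, I. M. Singer, The index of elliptic operators. III. {\em Ann. of Math.} (2) {\bf 87} (1968), 546-604.
\bibitem{bar1}D. Baraglia, Constraints on embedded spheres and real projective planes in $4$-manifolds from Seiberg--Witten theory, arXiv:2410.10033 (2024).
\bibitem{bar2}D. Baraglia, Equivariant Seiberg--Witten theory, arXiv:2406.00642 (2024).
\bibitem{bau}S. Bauer, A stable cohomotopy refinement of Seiberg--Witten invariants. II. {\em Invent. Math.} {\bf 155} (2004), 21-40.
\bibitem{bf}S. Bauer, M. Furuta, A stable cohomotopy refinement of Seiberg--Witten invariants. I. {\em Invent. Math.} {\bf 155} (2004), 1-19.
\bibitem{bw}J. Bryan, R. Wentworth, The multi-monopole equations for K\"ahler surfaces. {\em Turkish J. Math.} {\bf 20} (1996), 119-128.
\bibitem{ev}H. Esnault, E. Viehweg, {\em Lectures on vanishing theorems}. DMV Seminar {\bf 20}, Birkh\"auser (1992).
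\bibitem{fang}F. Fang, Smooth group actions on $4$-manifolds and Seiberg--Witten invariants. {\em Internat. J. Math.} {\bf 9} (1998), 957-973.
\bibitem{fs}R. Fintushel, R. J. Stern, Immersed spheres in $4$-manifolds and the immersed Thom conjecture. {\em Turkish J. Math.} {\bf 19} (1995), 145-157.
\bibitem{fr1}K. A. Fr\o yshov, Monopoles over $4$-manifolds containing long necks, I. {\em Geom. Topol.} {\bf 9} (2005), 1-93.
\bibitem{fr2}K. A. Fr\o yshov, A generalized blow-up formula for Seiberg--Witten invariants, arXiv:math/0604242 (2006). See also {\em Compactness and gluing theory for monopoles}, Geom. Topol. Monogr. {\bf 15} (2008).
\bibitem{fur}M. Furuta, Monopole equation and the $11/8$-conjecture. {\em Math. Res. Lett.} {\bf 8} (2001), 279-291.
\bibitem{gt}D. Gilbarg, N. S. Trudinger, {\em Elliptic partial differential equations of second order}, second edition. Springer (1983).
\bibitem{hw}A. Haydys, T. Walpuski, A compactness theorem for the Seiberg--Witten equation with multiple spinors in dimension three. {\em Geom. Funct. Anal.} {\bf 25} (2015), 1799-1821.
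\bibitem{hlw}He, Li, Wang, The Seiberg--Witten simple type conjecture, arXiv:2612.19395 (2026).
\bibitem{hir}F. Hirzebruch, The signature of ramified coverings. {\em Global Analysis (Papers in Honor of K. Kodaira)}, Univ. Tokyo Press (1969), 253-265.
\bibitem{hs}W.-C. Hsiang, R. H. Szczarba, On embedding surfaces in four-manifolds. {\em Proc. Sympos. Pure Math.} {\bf 22} (1971), 97-103.
\bibitem{lq}T. Liu, Y. Qin, Seiberg--Witten simple type and the geography of spin four-manifolds, arXiv:2612.40427 (2026).
\bibitem{man}C. Manolescu, A gluing theorem for the relative Bauer--Furuta invariants. {\em J. Differential Geom.} {\bf 76} (2007), 117-153.
\bibitem{nak}N. Nakamura, Mod $p$ equality theorem for Seiberg--Witten invariants under $\Z_p$-actions, arXiv:0905.3022 (2009).
\bibitem{nt}M. L. Nguyen, O. Thakar, Vector bundles on spin K\"ahler surfaces and the multi-spinor Seiberg--Witten equations, arXiv:2611.17647 (2026).
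\bibitem{rok}V. A. Rokhlin, Two-dimensional submanifolds of four-dimensional manifolds. {\em Funkcional. Anal. i Prilo\v{z}en.} {\bf 5} (1971), 48-60.
\bibitem{rw}Y. Ruan, S. Wang, Seiberg--Witten invariants and double covers of $4$-manifolds. {\em Comm. Anal. Geom.} {\bf 8} (2000), 477-515.
\end{thebibliography}

\end{document}
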